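\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,shuffle}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\Pk}{Pk}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\Epk}{Epk}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\udr}{udr}
\DeclareMathOperator{\End}{End}
\newcommand{\cM}{\mathcal M}
\newcommand{\bbN}{\mathbb N}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Shuffle compatible refinements of peak statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
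\maketitle

\begin{abstract}
A permutation statistic is shuffle compatible if its distribution over the shuffles of two permutations is determined by their lengths and its values on them. Baker-Jarvis and Sagan proved that $(\udr,\pk)$ has this property, and Yang and Yan did the same for $(\udr,\pk,\des)$. We find out how much more information can be added to this triple. For any fixed $K$, one can also record all ascents and descents up to the $K$th peak from each end, and we prove this with a single bijection. Conversely, every shuffle compatible refinement of $(\udr,\pk,\des)$ is either equivalent to the descent set or determined by one of these statistics. In particular, its number of values on permutations of length $n$ is either $2^{n-1}$ or bounded by a polynomial. The refinement is not assumed to be a descent statistic. We obtain parallel results for the exterior peak set.
\end{abstract}

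\section{Introduction}

Write $\bbN$ for the nonnegative integers and $[n]=\{1,\dots,n\}$. A \emph{permutation} is a finite sequence $\pi=\pi_1\dots\pi_n$ of distinct positive integers, and $|\pi|=n$ is its \emph{length}. A \emph{statistic} is a function $\St$ on permutations which only depends on the relative order of the entries. If $\pi$ and $\si$ have no common entry, then $\pi\shuffle\si$ is the set of their \emph{shuffles}, the permutations of length $|\pi|+|\si|$ having both as subsequences.

\begin{defn}
A statistic $\St$ is \emph{shuffle compatible} if the multiset of its values on $\pi\shuffle\si$ depends only on $|\pi|$, $|\si|$, $\St(\pi)$, and $\St(\si)$. We say that $\St$ \emph{refines}, or \emph{determines}, $\St'$ if $\St'(\pi)$ is a function of $|\pi|$ and $\St(\pi)$. Statistics which refine each other are \emph{equivalent}. A \emph{descent statistic} is one determined by the descent set $\Des$.
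\end{defn}

The shuffle compatibility of $\Des$, $\des$, and $\maj$ goes back to Stanley~\cite{Sta}. Gessel and Zhuang~\cite{GZ} named the property and established it for many statistics, including $(\pk,\des)$ and $(\udr,\des)$. They conjectured it for $\Epk$, $(\udr,\pk)$, and $(\udr,\pk,\des)$. These three conjectures were proved, respectively, by Grinberg~\cite{Gri}, by Baker-Jarvis and Sagan~\cite[Theorem 6.2]{BS}, and by Yang and Yan~\cite{YY}. Much less is known about which statistics can be shuffle compatible. O\u{g}uz~\cite{Ogu} showed that they need not be descent statistics, and Tang~\cite{Tan} has conjectured a classification of those which are also compatible with taking substrings.

We ask how far the sequence of refinements $(\udr,\pk)$, $(\udr,\pk,\des)$ can be continued. Let $\End_K(\pi)$ record the pattern of ascents and descents of $\pi$ from the beginning through the $K$th peak, and from the $K$th last peak to the end. Precise definitions of all our statistics are in Section~\ref{defs}.

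\begin{thm}\label{exist}
For every $K\ge1$, the statistics $(\udr,\pk,\des,\End_K)$ and $(\Epk,\End_K)$ are shuffle compatible.
\end{thm}

Our main result is that nothing else can be added without arriving at the whole descent set.

\begin{thm}\label{main}
Let $\St$ be any shuffle compatible statistic refining $(\udr,\pk,\des)$. Then either $\St$ is equivalent to $\Des$, or there is a $K$ such that $\St$ is determined by $(\udr,\pk,\des,\End_K)$.
\end{thm}

\begin{thm}\label{epk}
Let $\St$ be any shuffle compatible statistic refining $\Epk$. Then either $\St$ is equivalent to $\Des$, or there is a $K$ such that $\St$ is determined by $(\Epk,\End_K)$.
\end{thm}

Here $K$ depends on $\St$ but not on the length of the permutations. Thus a single pair of permutations with the same length, the same value of $\St$, and different descent sets forces $\St$ to collapse in the interior of every permutation.

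Section~\ref{defs} fixes notation. In Section~\ref{gen} we describe our method and show that the statistics in question are automatically descent statistics. The bijection for Theorem~\ref{exist} is in Section~\ref{bij}, where it also gives a short proof of the theorem of Yang and Yan. Theorems~\ref{epk} and~\ref{main} are proved in Sections~\ref{set} and~\ref{peak}. The last section describes what remains open.

\section{Permutation statistic definitions}\label{defs}

The \emph{descent word} of a permutation $\pi$ of length $n\ge1$ is the word $\delta(\pi)$ of length $n-1$ whose $i$th letter is $U$ if $\pi_i<\pi_{i+1}$ and $D$ otherwise. A \emph{factor} of a word consists of consecutive letters, and a \emph{run} is a maximal factor of equal letters. Exponents denote repetition. We abbreviate $E=UD$ and call a factor $UD$ a \emph{peak}. Let $w=\delta(\pi)$.

\begin{enumerate}
\item[(i)] $\Des(\pi)$ is the set of positions of the $D$'s in $w$. Its size is $\des(\pi)$ and its sum is $\maj(\pi)$.
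\item[(ii)] $\Pk(\pi)=\{i\mid w_{i-1}w_i=UD\}$ has size $\pk(\pi)$, and $\Val(\pi)=\{i\mid w_{i-1}w_i=DU\}$.
\item[(iii)] $\chi^-(\pi)$ is $1$ if $w$ begins with $D$, and $\chi^+(\pi)$ is $1$ if $w$ ends with $U$. Otherwise they are $0$.
\item[(iv)] $\udr(\pi)$ is the number of runs of $\delta(0\pi)$. For $n\ge2$ we have $\udr=2\pk+2\chi^-+\chi^+$, so $(\udr,\pk)$ is equivalent to $(\chi^-,\chi^+,\pk)$.
\item[(v)] $\Epk(\pi)$ is the set of $i\in[n]$ with $\pi_{i-1}<\pi_i>\pi_{i+1}$, where $\pi_0=\pi_{n+1}=0$. It is equivalent to $(\chi^-,\chi^+,\Pk)$.
\item[(vi)] $\End_K(\pi)$ is the pair consisting of the shortest prefix and the shortest suffix of $w$ containing $K$ peaks. If $w$ has fewer than $K$ peaks, then both are taken to be $w$.
\end{enumerate}

For instance, if $w=DUUDDUDUUDU$ then $\End_1=(DUUD,\,UDU)$. Note that $\End_K$ determines $\chi^-$ and $\chi^+$. If $w$ has fewer than $2K$ peaks, then the prefix and suffix overlap, so $\End_K$ and the length determine $w$.

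We use two symmetries. Complementing the entries of $\pi$ interchanges $U$ and $D$. Reversing $\pi$ reverses $w$ and interchanges $U$ and $D$. Composing a shuffle compatible statistic with either operation gives another one. Reversal also preserves the hypotheses of Theorems~\ref{main} and~\ref{epk}.

\section{A general approach}\label{gen}

Since $\Des$ is shuffle compatible~\cite{Sta}, the distribution of a descent statistic on $\pi\shuffle\si$ depends only on $\delta(\pi)$ and $\delta(\si)$. So, as in~\cite[Corollary 3.2]{BS}, a descent statistic is shuffle compatible if and only if this distribution is unchanged when $\pi$ is replaced by a permutation with the same length and value, while $\si$ is fixed and has all its entries larger.

Suppose that the entries of $\si$ exceed those of $\pi$, and let $|\pi|=N\ge1$ and $u=\delta(\pi)$. Number the \emph{spaces} of $\pi$ from $0$ to $N$, so that the \emph{inner} space $i\in[N-1]$ corresponds to the letter $u_i$. A shuffle $\tau$ is specified by a set $J$ of \emph{occupied} spaces together with a cutting of $\si$ into $|J|$ nonempty \emph{blocks}, which fill these spaces in order. Then $\delta(\tau)$ is a concatenation of \emph{pieces}, one for each space. An unoccupied inner space $i$ has piece $u_i$, and an unoccupied end space has an empty piece. A space $i$ occupied by $\beta$ has piece
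\begin{equation}\label{piece}
\delta(\beta)D \quad (i=0),\qquad U\delta(\beta)D\quad (0<i<N),\qquad U\delta(\beta)\quad (i=N).
\end{equation}
For example, the shuffle $164325$ of $132$ and $645$ has nonempty pieces $UDD$, $D$, and $U$.

The following lemma is related to Grinberg's head-graft compatibility~\cite{Gri}. It is also related to the fact, credited to him in~\cite{Ogu}, that a statistic which is both shuffle compatible and left shuffle compatible is a descent statistic.

\begin{lem}\label{context}
Let $\St$ be shuffle compatible and determine $\chi^-$ and $\chi^+$.
\begin{enumerate}
\item[(a)] $\St$ is a descent statistic. So we may write $u\sim v$ when $u$ and $v$ are words of equal length on which $\St$ agrees.
\item[(b)] Let $u\sim v$ be nonempty. If $x$ does not end with the first letter of $u$, and $y$ does not begin with the last letter of $u$, then $xuy\sim xvy$.
\end{enumerate}
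\end{lem}

\begin{proof}
Let $\rho,\rho'$ be permutations which begin with an ascent and have the same length and value of $\St$. Let $\si,\si'$ be decreasing of length $n$ and disjoint from $\rho,\rho'$, respectively, with $\si_n>\rho_1$ and $\si'_n>\rho'_1$. We show by induction on $n$ that $\St(\si\rho)=\St(\si'\rho')$.

A shuffle of $\si$ and $\rho$ begins with a descent exactly when its first entry is $\si_1$. Since $\St$ determines $\chi^-$, its distribution on the shuffles starting with $\si_1$ agrees with the primed version. So does its distribution on those starting with $\rho_1$. The same is true with $\si$ replaced by any nonempty suffix.

The shuffles starting with $\si_1$ are the permutations $\si_1\dots\si_j\tau$, where $j\in[n]$ and $\tau$ is a shuffle of $\si_{j+1}\dots\si_n$ and $\rho$ starting with $\rho_1$. Such a $\tau$ begins with an ascent. For $j<n$ there is an $\St$-preserving bijection $\tau\mapsto\tau'$ by the previous paragraph, and $\St(\si_1\dots\si_j\tau)=\St(\si'_1\dots\si'_j\tau')$ by induction. After cancelling these terms, only $\si\rho$ and $\si'\rho'$ remain. This proves the claim.

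Complementation gives the same statement with ascents and descents interchanged. Monotone permutations with the same descent word have the same relative order, so (a) follows by induction on the number of runs. The claim and its complement also let us attach $x$ one run at a time. By reversal we can attach $y$, which gives (b).
\end{proof}

Let $\cM$ be the set of words which begin with $U$ and end with $D$. By Lemma~\ref{context}, the relation $\sim$ is compatible with concatenation in $\cM$. In particular, we may \emph{pad} a relation by attaching powers of $E$ on both sides. If $\St$ is not equivalent to $\Des$ then, after attaching at most one letter at each end, we have
\begin{equation}\label{seed}
u\sim v\quad\text{for some distinct } u,v\in\cM.
\end{equation}

Write $[w]$ for the class of $w$. We regard a multiset of classes as an element of the free abelian group on the classes. Shuffling the two sides of a relation with the same $\si$ gives an equation in this group. Such an equation may be padded, and it may be restricted to the terms having a given value of any statistic determined by $\St$. The proofs of Theorems~\ref{main} and~\ref{epk} follow the same plan.
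\begin{enumerate}
\item[(i)] Use restricted shuffles to turn~\eqref{seed} into a very simple relation surrounded by powers of $E$.
\item[(ii)] Derive all the required relations in such surroundings, keeping the amount of padding bounded.
\item[(iii)] Replace the padding by arbitrary words with enough peaks.
\end{enumerate}

\section{A bijection}\label{bij}

\begin{proof}[Proof of Theorem~\ref{exist}]
We begin with the first statistic, which is equivalent to $(\pk,\des,\End_K)$. Let $\pi,\pi'$ have length $N$ and the same value of this statistic, and let $\si$ have larger entries than both. Put $u=\delta(\pi)$ and $v=\delta(\pi')$. If these have fewer than $2K$ peaks then $u=v$ and we are done. Otherwise $u=xmy$ and $v=xm'y$, where $(x,y)$ is the value of $\End_K$. As $x$ ends with $D$ and $y$ begins with $U$, the words $m$ and $m'$ have the same numbers of $U$'s, $D$'s, and peaks. Hence there is a permutation $\theta$ of the spaces such that
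\begin{itemize}
\item $\theta$ fixes $0$, $N$, and the spaces corresponding to letters of $x$ and $y$,
\item $v_{\theta(i)}=u_i$ for every inner space $i$, and
\item $\theta$ carries the pairs of spaces forming peaks of $u$ onto those forming peaks of $v$.
\end{itemize}
Define $\Theta:\pi\shuffle\si\to\pi'\shuffle\si$ by replacing the set $J$ of occupied spaces with $\theta(J)$ and keeping the cutting of $\si$. This is a bijection.

By~\eqref{piece}, the occupied spaces of $\tau$ and $\Theta(\tau)$ give the same sequence of pieces. The remaining $D$'s of $\delta(\tau)$ come from unoccupied spaces with $u_i=D$. The peaks not lying inside one piece come from peaks of $u$ with both spaces unoccupied. Both counts are preserved by $\theta$, so $\Theta$ preserves $\des$ and $\pk$. The pieces coming from space $0$ and from $x$ are the same in $\tau$ and $\Theta(\tau)$. Together they contain at least $K$ peaks, since each peak of $x$ either survives or has an occupied space whose piece contains a peak. The same holds at the other end, so $\End_K$ is preserved.

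For $(\Epk,\End_K)$, which is equivalent to $(\Pk,\End_K)$, take $\theta$ to be the identity. Now corresponding pieces have equal lengths, so the same description of the peaks shows that their positions are preserved. The argument for $\End_K$ is unchanged.
\end{proof}

The same map reproves the theorem of Yang and Yan, who also work with blocks but change the descent word one step at a time. Suppose only that $u$ and $v$ agree in $(\chi^-,\chi^+,\pk,\des)$. Replace the first condition on $\theta$ by the requirement that it fix $0$ and $N$, fix $1$ if $u_1=D$, and fix $N-1$ if $u_{N-1}=U$. This is possible because such letters lie in no peak. By~\eqref{piece}, the map $\Theta$ then preserves $\chi^-$ and $\chi^+$ as well as $\pk$ and $\des$.

\section{Set valued statistics}\label{set}

In this section $\St$ is shuffle compatible and refines $\Epk$. A word of $\cM$ with $s$ peaks factors uniquely as
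$$
u=m_0Em_1E\dots Em_s,
$$
where $m_0$ is a power of $U$, $m_s$ is a power of $D$, and each of $m_1,\dots,m_{s-1}$ has the form $D^iU^k$. We call $m_1,\dots,m_{s-1}$ the \emph{basins}. Knowing the peak set amounts to knowing the lengths of all the $m_j$.

\begin{lem}\label{epkops}
Let $u\sim v$ in $\cM$.
\begin{enumerate}
\item[(a)] If the $i$th letters of $u$ and $v$ lie in no peak, then replacing each by $E$ gives equivalent words. We call this \emph{erasing} the $i$th letter.
\item[(b)] Fix a basin $m_j$ and $a,b\ge0$. The two words obtained by replacing $m_j$ with $D^am_jU^{b+1}$ and with $D^{a+1}m_jU^b$ give the same sum of classes for $u$ as for $v$.
\item[(c)] For all $a,b\ge0$ we have $U^auD^b\sim U^avD^b$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), shuffle with one large entry. The shuffles which gain a peak are exactly the erasures, and they have distinct peak sets. The peak set after erasing the $i$th letter is the same for $u$ as for $v$.

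For the other parts, consider the shuffles with a large $\si$ which still have $s$ peaks. In these, the occupied inner spaces belong to distinct peaks of $u$, and their blocks have words of the form $U^iD^k$. Such a block in the first space of the $j$th peak appends $U^i$ to $m_{j-1}$ and prepends $D^{k+1}$ to $m_j$. In the second space it appends $U^{i+1}$ and prepends $D^k$. A block in an end space lengthens $m_0$ or $m_s$, and one in space $0$ must be decreasing.

For (b), take $\delta(\si)=D^aU^b$ and keep the shuffles in which only $m_j$ is lengthened. Then $\si$ must be cut into a decreasing part, placed in the first space of peak $j$, and an increasing part, placed in the second space of peak $j+1$. Either part may be empty. The first part has length $a$ or $a+1$, which gives the two stated words.

For (c), take $\si$ increasing of length $a$. Exactly one shuffle lengthens only $m_0$ and has a word beginning with $U$, and this word is $U^au$. Reversal takes care of $D^b$.
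\end{proof}

\begin{proof}[Proof of Theorem~\ref{epk}]
Assume~\eqref{seed}. The two words differ only inside basins. Keep one position where they differ and erase all other letters not in peaks. This gives $E^pUE^q\sim E^pDE^q$ for some $p,q\ge1$. Apply Lemma~\ref{epkops}(b) to the nonempty basin and cancel the common term to get
$$
E^pD^aU^{b+2}E^q\sim E^pD^{a+2}U^bE^q \qquad (a,b\ge0).
$$
Setting $b=0$ and erasing the last letter of the basin gives $E^pD^aUE^{q+1}\sim E^pD^{a+1}E^{q+1}$. These two kinds of relations connect all basins of a given length. So, with $L=\max(p,q)+1$,
\begin{equation}\label{central}
E^LmE^L\sim E^Lm'E^L
\end{equation}
for all basins $m,m'$ of equal length. Fix such a pair and call $(x,y)$ \emph{good} if $xmy\sim xm'y$.

Suppose that a good pair has an empty basin in $x$ or $y$. Given $a,b\ge0$, apply Lemma~\ref{epkops}(b) there. The word containing $m$ and the new basin $D^aU^{b+1}$ is equivalent to a word containing $m'$ and either $D^aU^{b+1}$ or $D^{a+1}U^b$. In both cases, erasing letter $a+1$ of the new basin turns it into $D^aEU^b$. So an empty basin can be replaced by two basins of any prescribed lengths. Do this to all $2L-2$ empty basins of the padding in~\eqref{central}, and then use Lemma~\ref{epkops}(c). Let $K=2L-1$. We have shown that every possible peak set with $K$ peaks on each side of $m$ is realized by at least one good pair.

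We claim that all pairs $(x,y)$ with $K$ peaks on each side of the basin $m$, and with $xmy\in\cM$, are good. Induct on $|x|+|y|$ and put $\Delta(x,y)=[xmy]-[xm'y]$. Suppose $(x',y')$ is obtained from $(x,y)$ by changing one basin from $D^iU^{k+1}$ to $D^{i+1}U^k$. The pair having $D^iU^k$ in this place is good by induction. So Lemma~\ref{epkops}(b) with $a=b=0$ gives
$$
\Delta(x,y)+\Delta(x',y')=0.
$$
Such changes connect all pairs with a given peak set. Since $\Delta$ vanishes on one of them, it vanishes on all, proving the claim.

Finally, two words with the same length and the same $(\Epk,\End_K)$ differ only in basins having at least $K$ peaks on each side. We can change these basins one at a time. To do so, apply the claim to the factor formed by the runs of the nearest $K$ peaks on each side, and then use Lemma~\ref{context}(b).
\end{proof}

\section{Peak and descent numbers}\label{peak}

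Throughout this section $\St$ is shuffle compatible, refines $(\udr,\pk,\des)$, and is not equivalent to $\Des$. We can no longer separate shuffles by the positions of their peaks, so we need different operations.

\begin{lem}\label{ops}
Let $u\sim v$ in $\cM$ and let $\alpha=(\alpha_1,\dots,\alpha_k)$ be a sequence of positive integers. For each rule below, the sum of the resulting classes over all choices is the same for $u$ as for $v$.
\begin{enumerate}
\item[$(L_D)$] Choose $k$ runs of $D$'s and lengthen them, from left to right, by $\alpha_1,\dots,\alpha_k$.
\item[$(I_D)$] Choose $k$ factors $UU$, possibly overlapping, and insert $D^{\alpha_1},\dots,D^{\alpha_k}$ in their middles, from left to right.
\end{enumerate}
The same holds for the rules $(L_U)$ and $(I_U)$ obtained by interchanging $U$ and $D$.
\end{lem}

\begin{proof}
Let $u$ and $v$ each have $\ell$ letters $U$, and put $n=\alpha_1+\dots+\alpha_k$. Given $S\subseteq[n-1]$, shuffle with a large $\si$ of length $n$ whose ascents are at $S$. Keep the shuffles whose words begin with $U$ and have exactly $\ell$ letters $U$. By~\eqref{piece}, these are the ones where every block is decreasing and occupies the space of a $U$. So their words arise by choosing
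$$
1\le i_1\le\dots\le i_n\le\ell,\qquad i_j<i_{j+1}\text{ for } j\in S,
$$
and inserting one $D$ after the $i_j$th $U$ for each $j$.

This gives an equation for every $S$. By inclusion-exclusion, we also have an equation if the inequalities are required to be strict exactly on a given set. (This is the usual passage from fundamental to monomial quasisymmetric functions~\cite{Ges}.) Taking the set of partial sums of $\alpha$, we obtain the rule which chooses $k$ letters $U$ and inserts $D^{\alpha_1},\dots,D^{\alpha_k}$ after them. The number of peaks increases by the number of chosen letters which were followed by $U$. The terms with increase $0$ give $(L_D)$, and those with increase $k$ give $(I_D)$. The other two rules follow by reversal.
\end{proof}

For $t=(t_1,\dots,t_s)\in\bbN^s$, let
$$
A(t)=U^{1+t_1}D\dots U^{1+t_s}D,\qquad B(t)=UD^{1+t_1}\dots UD^{1+t_s}.
$$
Reversal interchanges these two families. Padding adds zeros to the ends of $t$. We write $\ep_i$ for a unit vector.

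\begin{lem}\label{move}
There is a $K_0$ such that, for all $a\in\bbN$ and all vectors $z,z'$ over $\bbN$,
$$
B(0^{K_0},z,a,0,z',0^{K_0})\sim B(0^{K_0},z,0,a,z',0^{K_0}).
$$
\end{lem}

\begin{proof}
Number the $U$'s of $A(t)$ from left to right, and call one \emph{open} if it is followed by $U$. Suppose $A(t)\sim A(t')$, and let the open $U$'s of the two words be $p_1<\dots<p_e$ and $p'_1<\dots<p'_e$. Rule $(I_D)$ with $k=e$ offers only one choice, so
\begin{equation}\label{fill}
B\Big(\sum_j r_j\ep_{p_j}\Big)\sim B\Big(\sum_j r_j\ep_{p'_j}\Big)\qquad\text{for all } r\in\bbN^e.
\end{equation}
There is a dual statement with $A$ and $B$ interchanged, in which a $D$ is open if it is preceded by $D$.

Start from~\eqref{seed} and use $(I_D)$ to insert a run longer than $u$ in every factor $UU$, if there are any. The new runs can be recognized, so the two words remain distinct. Thus $B(t)\sim B(t')$ for some $t\ne t'$. These words have different sets of open $D$'s. So the dual of~\eqref{fill}, with $r$ a suitable unit vector, gives $A(\ep_p)\sim A(\ep_{p'})$ for some $p<p'$. Let $s$ be the length of these vectors.

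Now let $z$ and $z'$ have $h$ and $h'$ entries. Define $g\in\bbN^s$ by $g_p=h+1$, $g_{p+1}=h'+1$, and $g_i=1$ otherwise. Rule $(L_U)$ with $\alpha=g$ offers only one choice and yields $A(g+\ep_p)\sim A(g+\ep_{p'})$. Put $q=g_1+\dots+g_p+p$. These two words have the same open $U$'s before $q$, including $q-h,\dots,q-1$. Of $q$ and $q+1$, only $q$ is open in the first word and only $q+1$ in the second. In both words $q+2,\dots,q+1+h'$ are open.

Apply~\eqref{fill}, assigning the entries of $(z,a,z')$ to these $h+1+h'$ open letters and $0$ to all others. This gives the desired relation with a total of $2s-1$ zeros at the ends. So $K_0=2s$ works after padding.
\end{proof}

\begin{lem}\label{merge}
There is a $K_1$ such that $B(0^{K_1},t,0^{K_1})\sim B(0^{K_1},t',0^{K_1})$ whenever $t$ and $t'$ have the same length and sum and each has at most two nonzero entries. The same holds for $A$.
\end{lem}

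\begin{proof}
By reversal it suffices to treat $B$. Consider vectors $t$ of length $N$ which begin and end with $0^{K_0}$. By Lemma~\ref{move}, the class of $B(t)$ depends only on $N$ and the sequence $a_1,\dots,a_k$ of nonzero entries. Denote it by $\br{a_1,\dots,a_k}$. An identity among these symbols persists when $N$ increases. If $N$ is increased by $K_0+1$, then we may also prepend or append the same entry to every symbol. We must prove that $\br{a,b}=\br{a+b}$ for all $a,b\ge1$, with $N$ independent of $a$ and $b$. In each step below we pad by an amount independent of the parameters.

\smallskip
\emph{Step 1: $\br{a,b}=\br{b,a}$.} Apply $(L_D)$ with $\alpha=(b)$ to $B(0^{K_0},a,0,0^{K_0})\sim B(0^{K_0},0,a,0^{K_0})$. The terms in which $b$ is added outside the two middle positions cancel. What remains is $\br{a+b}+\br{a,b}=\br{b,a}+\br{a+b}$.

\smallskip
\emph{Step 2: $\br{1,1}=\br{2}$.} Take $a=1$ in the relation used in Step 1 and apply $(L_D)$ with $\alpha=(1^{K_0},2,1,1^{K_0})$. This gives
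$$
B(1^{K_0},3,1,1^{K_0})\sim B(1^{K_0},2,2,1^{K_0}).
$$
Each word has $e=2K_0+4$ factors $DD$, and among them exactly two overlapping pairs. Use $(I_U)$ to insert a single $U$ in all but three of these factors. The result is $\br{1,1,1}$, $\br{2,1}$, or $\br{3}$ according to whether the remaining triple contains $0$, $1$, or $2$ overlapping pairs. Let $n_0,n_1,n_2$ be the numbers of such triples. For both words we have $n_0+n_1+n_2=\binom e3$ and $n_1+2n_2=2(e-2)$. But $n_2=1$ for the first word and $n_2=0$ for the second. Hence
$$
\br{3}+\br{1,1,1}=2\br{2,1},
$$
which forces $\br{3}=\br{2,1}$. Applying $(I_U)$ with $\alpha=(1)$ to this relation gives $2\br{2}+\br{1,1}=\br{2}+2\br{1,1}$, as required.

\smallskip
\emph{Step 3: $\br{a+1}=\br{a,1}=\br{1,a}$.} The case $a=1$ is Step 2. It provides an $L\ge K_0$ with $B(0^L,1,1,0^L)\sim B(0^L,2,0,0^L)$. Apply $(L_D)$ with $\alpha=(n)$, where $n\ge1$. The terms in which $n$ is added outside the two middle positions cancel, because $\br{n,1,1}=\br{n,2}$ and $\br{1,1,n}=\br{2,n}$. This leaves
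$$
\br{n+1,1}+\br{1,n+1}=\br{n+2}+\br{2,n}.
$$
The two classes on the left are equal by Step 1, so each equals $\br{n+2}$.

\smallskip
\emph{Step 4.} For $b\ge2$, Step 3 gives $\br{a,b}=\br{a,1,b-1}=\br{a+1,b-1}$. One value of $N$ works for all $a$ and $b$, so we may iterate without further padding. We arrive at $\br{a+b-1,1}=\br{a+b}$.
\end{proof}

We now turn to words having long runs of both letters. Until the end of Proposition~\ref{inner}, we identify a vector $c=c_1\dots c_\ell$ over $\bbN$ with the word $UD^{c_1}\dots UD^{c_\ell}$. Thus the entry $1$ stands for $E$, positive vectors are words $B(t)$, and $0,1$-vectors ending in $1$ are words $A(t)$. With $k=1$, rule $(L_D)$ increases one positive entry, and rule $(I_D)$ replaces one zero by a positive entry. By Lemma~\ref{context}(b), a relation in $\cM$ may be applied inside a longer vector provided that the preceding entry, if there is one, is positive.

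\begin{lem}\label{commute}
There is a $K$ such that the following relations hold, and may be applied anywhere inside a longer vector.
\begin{enumerate}
\item[(a)] $1^Kc\,1^K\sim1^Kc'\,1^K$ if $c,c'$ have the same length and sum, and either both are positive with at most two entries exceeding $1$, or both are $0,1$-vectors with at most two maximal strings of zeros.
\item[(b)] $1^K0^e1^Kn\,1^K\sim1^Kn\,1^K0^e1^K$ for all $e\ge0$ and $n\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{merge}, part (a) holds for every $K\ge k:=K_1+1$. The extra $1$ on the left supplies a positive preceding entry.

Part (b) follows from (a) if $e=0$ or $n=1$. Otherwise, apply $(L_D)$ with $\alpha=(n-1)$ to
$$
1^k0^e1^{3k+1}\sim1^{3k+1}0^e1^k.
$$
Each side produces $4k+1$ terms. In $2k+1$ of the terms on the left, $n$ comes after the zeros with at least $k$ ones in between. In $2k+1$ of the terms on the right, it comes before the zeros with at least $k$ ones in between. Since $2(2k+1)>4k+1$, a term of the first kind is equivalent to one of the second. After padding by $1^k$ we have
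$$
1^i0^e1^jn\,1^h\sim1^{i'}n\,1^{j'}0^e1^{h'},
$$
where all six exponents of $1$ are at least $k$ and those on each side sum to $6k$. By (a), the three exponents on either side can be changed to any others which are at least $k$ and have the same sum. We can increase the sum by padding. So $K=2k+1$ works, again with a $1$ to spare on the left.
\end{proof}

Fix this $K$. The next two proofs only use the rule $(I_D)$, which does not touch the padding.

\begin{lem}\label{split}
For all $i,j,r\ge0$ and $n\ge1$ we have
$$
1^K0^in\,0^j1^{2K}0^r1^K\sim1^Kn\,1^{2K}0^{i+j+r}1^K.
$$
\end{lem}

\begin{proof}
Induct on $e=i+j+1$, for all $r$ at once. Let $Y=1^Kn\,1^{2K}0^{e-1+r}1^K$. Lemma~\ref{commute}(a) gives $1^K0^e1^{2K}\sim1^K0^{e-1}1^K0\,1^K$. Apply $(I_D)$ with $\alpha=(n)$ and then append $0^r1^K$. The terms on the left are the words to be compared with $Y$. So it suffices to show that every term on the right is equivalent to $Y$. For $i'+j'=e-2$ we have
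$$
1^K0^{i'}n\,0^{j'}1^K0\,1^K0^r1^K\sim1^K0^{i'}n\,0^{j'}1^{2K}0^{r+1}1^K\sim Y
$$
by Lemma~\ref{commute}(a) and induction. The only other term is
$$
1^K0^{e-1}1^Kn\,1^K0^r1^K\sim1^Kn\,1^K0^{e-1}1^K0^r1^K\sim Y,
$$
where we have used Lemma~\ref{commute}(b) and then (a).
\end{proof}

Put $L=3K$ and $W=E^L$.

\begin{prop}\label{inner}
If $z,z'\in\cM$ have the same numbers of $U$'s, $D$'s, and peaks, then $WzW\sim Wz'W$.
\end{prop}

\begin{proof}
For $b\ge1$, $k\ge K$, and $e\ge0$, define the \emph{canonical word}
$$
C(b,k,e)=1^Kb\,1^k0^e1^{3K}.
$$
Replace one of its zeros by $n\ge1$. By Lemma~\ref{split} with $r=0$, followed by two uses of Lemma~\ref{commute}(a), the result satisfies
\begin{align*}
1^Kb\,1^k0^in\,0^j1^{3K}&\sim1^Kb\,1^kn\,1^{2K}0^{e-1}1^K\\
&\sim1^K(b+n-1)\,1^{k+1+2K}0^{e-1}1^K\\
&\sim C(b+n-1,k+1,e-1).
\end{align*}
So all the terms which $(I_D)$ with $\alpha=(n)$ produces from a canonical word lie in the class of one canonical word. By Lemma~\ref{ops}, the same is true of the terms produced from any word equivalent to a canonical one.

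Every vector $1^{2K+1}c\,1^{3K}$ with $c\in\bbN^\ell$ arises from $1^{2K+1}0^\ell1^{3K}=C(1,K,\ell)$ by replacing zeros one at a time. So it is equivalent to a canonical word. This applies to $WzW$ and $Wz'W$. Finally, a canonical word is determined by its numbers of $U$'s, $D$'s, and peaks.
\end{proof}

It remains to remove the requirement that the surroundings contain $W$.

\begin{lem}\label{find}
Every $y\in\cM$ with at least $3L+1$ peaks is equivalent to a word $y_1Wy_2$ with $y_1,y_2\in\cM$.
\end{lem}

\begin{proof}
For words of $\cM$ with the same number of runs, write $m\le w$ if each run of $m$ is at most as long as the corresponding run of $w$. Repeated use of $(L_D)$ and $(L_U)$ with $\alpha=(1)$ shows that
\begin{equation}\label{lift}
\text{if $m\sim m'$ and $m\le w$, then $m'\le w'$ for some $w'\sim w$.}
\end{equation}

Let $y$ have $s$ peaks. Choose $z\in\cM$ as long as possible such that $WzW\le w$ for some $w\sim y$. There is such a $z$ because $E^s\le y$. Since $z$ has $s-2L\ge L+1$ peaks, there is a word $z'=E^{s-2L-1}U^aD^b$ with $a,b\ge1$ having the same numbers of $U$'s, $D$'s, and peaks as $z$. This word begins with $W$. By Proposition~\ref{inner} and~\eqref{lift}, we have $Wz'W\le w'$ for some $w'\sim y$.

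If a run of $z'$ were shorter than the corresponding run of $w'$, then lengthening it would contradict the choice of $z$. So $w'$ consists of $z'$ with a word of $\cM$ on each side, and it has the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $H=3L+2$, and consider two words with the same length and the same $(\pk,\des,\End_H)$. If they have fewer than $2H$ peaks then they are equal. Otherwise, by Lemma~\ref{context}(b), we may delete their common initial run of $D$'s and final run of $U$'s, if present. What remains can be written as $xmy$ and $xm'y$ with all factors in $\cM$. Here $x$ and $y$ have $3L+1$ peaks each, while $m$ and $m'$ have the same numbers of $U$'s, $D$'s, and peaks. Lemma~\ref{find} gives $x\sim x_1Wx_2$ and $y\sim y_1Wy_2$. So, by Proposition~\ref{inner},
$$
xmy\sim x_1W(x_2my_1)Wy_2\sim x_1W(x_2m'y_1)Wy_2\sim xm'y.
$$
Thus $\St$ is determined by $(\pk,\des,\End_H)$.
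\end{proof}

\begin{cor}
Let $\St$ be a shuffle compatible refinement of $(\udr,\pk,\des)$ which is not equivalent to $\Des$. Then the number of values of $\St$ on permutations of length $n$ is bounded by a polynomial in $n$. Furthermore, $\St$ has a strictly finer shuffle compatible refinement which is still not equivalent to $\Des$.
\end{cor}

\begin{proof}
Take $K$ as in Theorem~\ref{main}. Each component of $\End_K$ has at most $2K+2$ runs, so it takes polynomially many values. By Theorem~\ref{exist}, the statistic $(\udr,\pk,\des,\End_{K+1})$ is a shuffle compatible refinement of $\St$, and it also takes polynomially many values. It distinguishes $E^KUUDUDE^K$ from $E^KUDUUDE^K$, which $\St$ does not.
\end{proof}

\section{Future work}

Let $\St$ be a shuffle compatible refinement of the pair $(\udr,\pk)$ of Baker-Jarvis and Sagan. Theorem~\ref{main} applies if $\St$ determines $\des$, and Theorem~\ref{epk} applies if it determines $\Pk$. By complementation, the latter theorem also covers the case where $\St$ determines $\Val$. We have not been able to settle the remaining case.

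\begin{quest}
Suppose that $\St$ is shuffle compatible and refines $(\udr,\pk)$, but determines none of $\des$, $\Pk$, and $\Val$. Must $\St$ be determined by $(\pk,\End_K)$ for some $K$?
\end{quest}

Lemma~\ref{context} is still available here. What is missing is a way to separate the shuffles which lengthen a run of $U$'s from those which lengthen a neighboring run of $D$'s.

One could instead drop the hypothesis on $\pk$. Then the major index has to be taken into account, since $(\maj,\des)$ is shuffle compatible.

\begin{quest}
Suppose that $\St$ is shuffle compatible, refines $(\chi^-,\chi^+,\des)$, and is not equivalent to $\Des$. Must $\St$ be determined by $(\pk,\des,\End_K)$ or by $(\maj,\des,\End_K)$ for some $K$?
\end{quest}

\end{document}
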